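\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Non-backtracking coalescing walks]{Site Recurrence of Non-Backtracking Coalescing Walks under Arbitrary Priority Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a conjecture of Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten
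on non-backtracking coalescing random walk on trees of bounded degree. Suppose
that the tree has no leaves and that its unbranched paths have bounded length,
as is the case when all degrees are at least three. We show that each vertex is
occupied at time $t$ with probability of order $1/t$, and that its occupation
time up to $t$ is almost surely of order $\log t$. This holds for every
non-anticipating rule that decides which of two colliding particles survives,
and the rule may also remove both. Without the restriction on unbranched paths
the conjecture is false, even when their length grows only logarithmically.
The systems considered need not be monotone or have a dual. The lower bound
comes from averaging the configuration along a random ray and comparing the
averaged density with a constant barrier.
\end{abstract}

\subjclass[2020]{Primary 60K35; Secondary 60J27, 05C81}
\keywords{coalescing random walk, non-backtracking walk, site recurrence, priority scheme, tree}

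\maketitle

\section{Introduction}
Let $T=(V,E)$ be an infinite tree with $2\le\deg x\le D$ for all $x\in V$. Put
one particle on every vertex, and let the particles perform non-backtracking
random walks in continuous time. Thus each particle has a forbidden edge, which
is chosen uniformly at time zero and is afterwards the edge it crossed last. A
particle at $x$ jumps at rate $q(x)$ along a uniformly chosen edge among the
remaining ones. We assume $1/D\le q\le D$; the standard choice is
$q(x)=\deg x-1$. Leaves are excluded because a particle at a leaf cannot move.

When a particle jumps onto an occupied vertex, the two particles may have
different forbidden edges. To define a coalescing system one therefore needs a
\emph{priority scheme}, which says which of them survives. The system is
\emph{site recurrent} if almost surely every vertex is visited infinitely often.

For simple random walks no such choice arises, and the theory is well
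developed. Site recurrence on $\mathbb Z^d$ was studied by Griffeath \cite{G78}
and Arratia \cite{A83}, and Bramson and Griffeath \cite{BG80} found the
asymptotic density, which has order $1/t$ for $d\ge3$. Benjamini, Foxall,
Gurel-Gurevich, Junge and Kesten \cite{BFGJK16} proved site recurrence on all
graphs of bounded degree. Foxall, Hutchcroft and Junge \cite{FHJ18} treated
unimodular random graphs, and Hermon, Li, Yao and Zhang \cite{HLYZ22} obtained
exact asymptotics on transient unimodular transitive graphs and on a class of
Galton--Watson trees. Other reactions between simple random walks are considered
in \cite{BK00,CRS18,AJLRRS23}, and on finite expanders in \cite{HK24}.

The non-backtracking model was introduced in \cite[Section~3]{BFGJK16}. There
recurrence at the root is proved for one scheme, in which particles heading
towards the root have priority. That scheme was selected because it retains
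monotonicity and a dual voter model. The authors point out that other natural
schemes have neither property, and they state the following.

\medskip
\noindent\textbf{Conjecture} (\cite[Section~3]{BFGJK16})\textbf{.}
\emph{Non-backtracking coalescing random walk with any priority scheme is site
recurrent on bounded degree trees.}
\medskip

We know of no earlier result for other schemes. The answer turns out to depend
on the vertices of degree two, through the condition
\begin{equation}\label{eq:H}\tag{H}
	\text{every path with $L$ vertices contains a vertex of degree at least three.}
\end{equation}
It holds with $L=1$ if the minimum degree is at least three. For our trees,
\eqref{eq:H} holds for some $L$ exactly when $T$ is nonamenable
\cite[Theorem~10.9]{W00}.

We allow an arbitrary \emph{collision rule}. At each collision it removes one
or both of the two particles, and the decision may depend on the whole past of
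the system and on extra randomness (Definition~\ref{def:rule}). Priority
schemes are the rules that always remove exactly one particle. Here is the main
theorem.

\begin{theorem}\label{thm:main}
	Assume \eqref{eq:H}. There are positive constants $c,C,t_0$, depending only on
	$D$ and $L$, such that for every collision rule and every $x\in V$,
	\begin{equation}\label{eq:density}
		\frac ct\le\PP(x\text{ is occupied at time }t)\le\frac Ct,
		\qquad t\ge t_0.
	\end{equation}
	Moreover, the time $O_x(t)$ during which $x$ is occupied in $[0,t]$ satisfies
	\begin{equation}\label{eq:occupation}
		c\le\liminf_{t\to\infty}\frac{O_x(t)}{\log t}
		\le\limsup_{t\to\infty}\frac{O_x(t)}{\log t}\le C
		\qquad\text{almost surely.}
	\end{equation}
	In particular, the system is site recurrent.
\end{theorem}

The rule that always removes both particles gives, on a regular tree, the
system of annihilating particles on random geodesics proposed in
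\cite[Section~3]{BFGJK16}. So that system is site recurrent as well.

Condition \eqref{eq:H} cannot be dropped. Fix a root $o$. Call a particle at
$x\ne o$ \emph{outward} if its forbidden edge leads towards $o$, and
\emph{inward} otherwise. In the \emph{outward scheme} an outward particle
survives a collision with an inward one. In all other collisions the arriving
particle survives.

\begin{theorem}\label{thm:counter}
	Let $q(x)=\deg x-1$. Under the outward scheme, the expected number of
	particles that ever visit $o$ is finite on each of the following trees:
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item the line $\mathbb Z$;
		\item the $3$-regular tree containing $o$, with a half-line attached to
		each of its vertices;
		\item the binary tree rooted at $o$, with each edge between generations
		$n-1$ and $n$ subdivided by $\ell_n=\lceil b\log(n+1)\rceil$ new vertices,
		where $b$ is a sufficiently large constant.
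	\end{enumerate}
\end{theorem}

Thus the conjecture is false as stated, and true for all nonamenable trees of
bounded degree without leaves. We do not attempt to classify the trees that
violate \eqref{eq:H}.

The upper bound in \eqref{eq:density} is a voter model argument, as in
\cite{BFGJK16}. The substance of Theorem~\ref{thm:main} is the lower bound. We
average the configuration along a random ray, and we estimate the collision
rate from the configuration at an earlier time; the latter idea is due to van
den Berg and Kesten \cite{BK00}. This yields a delayed quadratic inequality for
the averaged density, valid for all rules at once. The inequality has no
comparison principle, since particles heading in one direction can destroy
those heading in another. The main observation (Lemma~\ref{lem:merge}) is that
the destroying particle could, shortly before, have joined the path of its
victim. An excess of destroyers therefore comes with an excess of particles
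moving in the right direction, and this is enough to compare with a constant
barrier.

\section{Preliminaries}\label{sec:pre}
Condition \eqref{eq:H} is assumed everywhere except in the proof of
Theorem~\ref{thm:counter}. The letters $c,C$ denote positive constants that
depend only on $D$ and $L$ and may change from line to line.

Let $S$ be the set of directed edges $e=(e^-,e^+)$, which we call
\emph{states}. A particle in state $e$ is located at $e^+$ and may not jump to
$e^-$. Write $e\to g$ if $g^-=e^+$ and $g^+\ne e^-$, and in that case put
\[
	\kappa(e,g):=\frac{q(e^+)}{\deg e^+-1}\in[D^{-2},D].
\]
Let $(\cF_t)$ be a filtration satisfying the usual conditions. Attach to the
transitions $e\to g$ independent $(\cF_t)$-Poisson clocks of rates
$\kappa(e,g)$. The \emph{line} started from $e$ at time $t$ is the path
$t'\mapsto\Phi_{t,t'}(e)$ that makes a transition whenever the clock of a
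transition out of its current state rings.

\begin{definition}[Collision rule]\label{def:rule}
	At time zero each vertex $x$ carries one particle, whose state is uniform
	among the states with $e^+=x$. These states are independent and
	$\cF_0$-measurable. Each particle follows its line until it is removed. When a
	particle jumps onto an occupied vertex, one or both of the two particles are
	removed at once, and there are no other removals. The choice is arbitrary,
	provided that the set $\eta_t\subset S$ of occupied states is
	$(\cF_t)$-adapted.
\end{definition}

\begin{remark}
	In \cite{BFGJK16} the clocks are attached to directed edges instead of
	transitions. This construction is included. Let the clock of $e\to g$ copy the
	clock of the edge $g$ while $e$ is occupied, and an auxiliary independent
	clock otherwise. The new clocks have deterministic intensities and no common
	rings, so they are independent Poisson processes by Watanabe's theorem
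	\cite{B81}.
\end{remark}

For every rule,
\begin{equation}\label{eq:domination}
	\eta_{t'}\subset\Phi_{t,t'}(\eta_t)\subset\Phi_{t,t'}(S),\qquad t\le t'.
\end{equation}
A line is a Markov chain on $S$; let $p_t$ be its transition function. The
measure $m(e):=1/q(e^+)\in[1/D,D]$ is stationary, because
$m(e)\kappa(e,g)=1/(\deg e^+-1)$ sums to one both in $e$ and in $g$. The
\emph{reversed chain} has transition function
$p^*_t(f,e)=m(e)p_t(e,f)/m(f)$. From $f$ it jumps at rate $q(f^+)$ to a
uniformly chosen $e$ with $e\to f$, so it traces a random ray in $T$. Set
\[
	Q_tu(f):=\sum_e p_t^*(f,e)u(e),\qquad
	\rho_A:=\frac{\one_A}{m}\quad(A\subset S),\qquad
	\rho_t:=\rho_{\eta_t}.
\]
Then $(Q_t)$ is a Markov semigroup, and
$m(f)Q_t\rho_A(f)=\sum_{e\in A}p_t(e,f)$.

For $f\in S$, let $T_f$ be the component of $f^-$ in the tree with the edge $f$
deleted. Let $\cA(f)$ be the set of states from which $f$ can be reached. It
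consists of $f$ and the directed edges of $T_f$ that point towards $f^+$. A line
that has left a subtree never returns to it.

\begin{lemma}[Spreading]\label{lem:spread}
	Put $a=1/(2D)$. The following hold for the chain and for the reversed chain.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item The number of jumps in time $t$ lies in $[at,t/a]$ with probability
		at least $1-Ce^{-ct}$.
		\item The first $n$ jumps follow a prescribed sequence with probability at
		most $Ce^{-cn}$.
		\item All transition probabilities at time $t$ are at most $Ce^{-ct}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The number of jumps lies stochastically between Poisson variables of means
	$t/D$ and $Dt$, which gives (i). By \eqref{eq:H}, at least
	$\lfloor n/L\rfloor$ of $n$ consecutive jumps are uniform choices among two or
	more options, which gives (ii). In a tree at most one sequence of jumps joins
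	two given states, so (iii) follows from (i) and (ii).
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
	For all $f\in S$ and $t\ge0$, we have $\PP(f\in\Phi_{0,t}(S))\le C/(1+t)$.
\end{lemma}

\begin{proof}
	For $0\le r\le t$ let $\zeta_r:=\{e:\Phi_{t-r,t}(e)=f\}\subset\cA(f)$. This is
	a voter model started from $\{f\}$: at rate $\kappa(e,g)$, the state $e$ adopts
	the membership status of $g$. Its size is dominated by a Yule process. By
	stationarity of $m$, the process $Z_r:=m(\zeta_r)$ has zero drift, and its
	jumps have size between $1/D$ and $D$.

	Let $\zeta\subset\cA(f)$ be finite and $e\in\zeta$. Follow the unique
	transitions out of $e$ as long as the location has degree two and the next
	state is in $\zeta$. By \eqref{eq:H} we stop, after fewer than $L$ steps, at a
	state of $\zeta$. This state has a successor outside $\zeta$, because no state
	has two successors in $\cA(f)$. It is obtained from at most $L$ choices of $e$.
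	Hence at least $|\zeta|/L$ transitions leave $\zeta$, and $Z$ jumps at rate at
	least $cZ$.

	Consequently, for $0<\lambda\le1$ the drift of $e^{-\lambda Z}$ is at least
	$c_0\lambda^2Ze^{-\lambda Z}$, with $c_0=c_0(D,L)>0$. The function
	$\lambda(r)=(1+c_0(t-r))^{-1}$ solves $\lambda'=c_0\lambda^2$, so
	$e^{-\lambda(r)Z_r}$ is a submartingale. Therefore
	\[
		(1-e^{-1/D})\,\PP(\zeta_t\ne\varnothing)\le1-\EE e^{-Z_t}
		\le\lambda(0)m(f)\le\frac{D}{1+c_0t}.\qedhere
	\]
\end{proof}

\begin{lemma}[Pairs and fluctuations]\label{lem:pairs}
	Let $A\subset S$ be deterministic, and put $\xi=\Phi_{0,t}(A)$ and
	$u=Q_t\rho_A$.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item If $g\ne g'$, then $\PP(g,g'\in\xi)\le D^2u(g)u(g')$.
		\item Let $F$ be a bounded measurable function of subsets of $S$, whose
		value changes by at most $\alpha(g)$ when the element $g$ is added or
		removed. Then $\Var F(\xi)\le Ct\sum_g\alpha(g)^2$.
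	\end{enumerate}
\end{lemma}

\begin{proof}
	Two lines move independently until they are in the same state, and then they
	agree forever. So the lines from $e$ and $e'$ end in $g$ and $g'$ with
	probability at most $p_t(e,g)p_t(e',g')$. Summing over $e,e'\in A$ proves (i).

	For (ii) we use the Poincar\'e inequality \cite[Theorem~18.7]{LP18}: a square
	integrable functional $G$ of a Poisson process with $\sigma$-finite intensity
	$\mu$ satisfies $\Var G\le\int\EE(\nabla_zG)^2\mu(\mathrm dz)$, where
	$\nabla_zG$ is the change caused by adding a point at $z$. An extra ring of
	$e\to g$ at time $r$ can alter $\xi$ only at $\Phi_{r,t}(e)$ and
	$\Phi_{r,t}(g)$. Since $\sum_ep_{t-r}(e,g')\le D^2$ for all $g'$, we get
	\[
		\Var F(\xi)\le C\int_0^t\sum_e\EE\,\alpha(\Phi_{r,t}(e))^2\dd r
		\le Ct\sum_g\alpha(g)^2.\qedhere
	\]
\end{proof}

\section{Collision losses and a comparison estimate}\label{sec:loss}
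Let $\mathcal L^*$ be the generator of the reversed chain, and define
\[
	\Pi:=I+\frac{\mathcal L^*}{2D},\qquad
	Ku(f):=\sum_{e:\,\dist(e^+,f^+)\le1}u(e).
\]
The operator $\Pi$ is Markov, $Q_t=e^{2Dt(\Pi-I)}$, and $\Pi(f,e)\ge c$
whenever $e=f$ or $e\to f$. Fix a block length $s\ge1$. For bounded $u\ge0$ put
\begin{equation}\label{eq:Lambda}
	\Lambda(u):=C_0\int_0^sQ_{s-r}\bigl[(\Pi Q_ru)\,(KQ_ru)\bigr]\dd r,
\end{equation}
where the constant $C_0=C_0(D)$ is fixed in Lemma~\ref{lem:block}. The map
$\Lambda$ is increasing and homogeneous of degree two. It will bound the
density lost in collisions during one block. For a random function $X$ on $S$,
write
\[
	\|X\|_*:=\sup_{f\in S}\EE|X(f)|.
\]
Markov operators do not increase this norm.

\begin{lemma}\label{lem:Lambda}
	For bounded $u\ge0$,
	\begin{align}
		\Pi Q_su&\le2Q_su+Ce^{-cs}\|u\|_\infty,\label{eq:PiQ}\\
		\Lambda(u)&\le Cs\|u\|_\infty\bigl(Q_su+e^{-cs}\|u\|_\infty\bigr).
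		\label{eq:Lambda-linear}
	\end{align}
	For random functions $u,u'$ with values in $[0,2D]$,
	\begin{equation}\label{eq:Lambda-lip}
		\|(\Lambda(u)-\Lambda(u'))_+\|_*\le Cs\|(u-u')_+\|_*.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $\nu$ be the Poisson law of mean $2Ds$. Then $Q_s=\sum_n\nu(n)\Pi^n$ and
	$\Pi Q_s=\sum_n\frac n{2Ds}\nu(n)\Pi^n$. The terms with $n>4Ds$ have total
	weight at most $Ce^{-cs}$, which gives \eqref{eq:PiQ}. Since
	$KQ_ru\le C\|u\|_\infty$ and $\Pi$ commutes with $Q_r$, we have
	$\Lambda(u)\le Cs\|u\|_\infty\Pi Q_su$, and \eqref{eq:Lambda-linear} follows.
	For \eqref{eq:Lambda-lip}, use $u\le u'+(u-u')_+$ and expand the product in
	\eqref{eq:Lambda}.
\end{proof}

We follow the system through the two random functions
\begin{equation}\label{eq:UY}
	U_k:=Q_s\rho_{ks}\quad(k\ge0),\qquad
	Y_k:=U_k-\Lambda(U_{k-1})\quad(k\ge1).
\end{equation}
Here $U_k\in[0,D]$ is the density that one would predict for time $(k+1)s$ if
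collisions stopped at time $ks$. In $Y_k$ the anticipated loss has been
subtracted.

\begin{lemma}[One block]\label{lem:block}
	If $C_0$ is large enough, then for every collision rule and every $k\ge1$,
	\begin{gather}
		\|(Q_sY_k-U_{k+1})_+\|_*\le Ce^{-cs},\label{eq:block-a}\\
		\EE[\rho_{(k+1)s}\mid\cF_{(k-1)s}]\ge\EE[Y_k\mid\cF_{(k-1)s}].
		\label{eq:block-b}
	\end{gather}
\end{lemma}

\begin{proof}
	Fix $f\in S$ and $\sigma\in\{0,s\}$. For $0\le r\le s$ put
	\[
		W_r(e):=\frac{p_{\sigma+s-r}(e,f)}{m(f)},\qquad
		Z_r:=\sum_{e\in\eta_{ks+r}}W_r(e).
	\]
	Then $\sum_eW_r(e)\le D$, so the sums below converge absolutely. Also
	$Z_0=Q_\sigma U_k(f)$ and $Z_s=Q_\sigma\rho_{(k+1)s}(f)$.

	Suppose that the clock of $e\to g$ rings at time $ks+r$, and let $\eta$ be the
	configuration just before. Whatever the rule decides, $Z$ changes by at least
	the predictable quantity
	\[
		G_r(e,g):=\one_{\{e\in\eta\}}\Bigl[W_r(g)-W_r(e)
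		-\sum_{e'\in\eta:\ (e')^+=g^+}\bigl(W_r(g)+W_r(e')\bigr)\Bigr].
	\]
	Let $\mathcal M$ be the sum of the integrals of $G_r(e,g)$ over $[0,s]$ against
	the compensated clocks. By the backward equation, the compensator of the terms
	$W_r(g)-W_r(e)$ cancels the time derivative of $W_r$.

	To bound the other terms, let $n_g(\xi)$ count the pairs of distinct states
	$e,e'\in\xi$ such that $e=g$ or $e\to g$, and $\dist((e')^+,g^+)\le1$. This
	count is bounded and increasing in $\xi$. Put
	\[
		F_r(\xi):=\sum_gW_r(g)n_g(\xi),\qquad
		\xi_r:=\Phi_{(k-1)s,\,ks+r}(\eta_{(k-1)s}).
	\]
	Since $\eta_{ks+r}\subset\xi_r$ by \eqref{eq:domination}, there is
	$C'=C'(D)$ with
	\begin{equation}\label{eq:ito}
		Z_s\ge Z_0+\mathcal M-C'\int_0^sF_r(\xi_r)\dd r.
	\end{equation}

	Given $\cF_{(k-1)s}$, the set $\xi_r$ depends only on the later clocks and not
	on the rule. Apply Lemma~\ref{lem:pairs}(i), noting that
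	$Q_{s+r}\rho_{(k-1)s}=Q_rU_{k-1}$. This gives
	\[
		\EE[F_r(\xi_r)\mid\cF_{(k-1)s}]
		\le C\,Q_{\sigma+s-r}\bigl[(\Pi Q_rU_{k-1})(KQ_rU_{k-1})\bigr](f).
	\]
	Choose $C_0$ so that the last term of \eqref{eq:ito} has conditional mean at
	most $Q_\sigma\Lambda(U_{k-1})(f)$. Taking conditional expectations with
	$\sigma=0$ proves \eqref{eq:block-b}.

	Now let $\sigma=s$. By Lemma~\ref{lem:spread}(iii),
	$\sum_eW_r(e)^2\le Ce^{-cs}$, and hence $\EE\mathcal M^2\le Cse^{-cs}$.
	Lemma~\ref{lem:pairs}(ii) applies to $F_r$ with $\alpha=CKW_r$. It bounds the
	conditional variance of $F_r(\xi_r)$ by $Cse^{-cs}$. Replacing $\mathcal M$ by
	zero and $F_r(\xi_r)$ by its conditional mean in \eqref{eq:ito} therefore costs
	at most $Ce^{-cs}$ in $L^1$. This proves \eqref{eq:block-a}.
\end{proof}

The operator $K$ in \eqref{eq:Lambda} brings in states from which $f$ cannot be
reached. The next lemma controls their contribution.

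\begin{lemma}[Merging]\label{lem:merge}
	There is $J_0=J_0(D,L)$ such that, for $J\ge J_0$ and bounded $h\ge0$,
	\[
		Q_JKQ_Jh\le e^{CJ}Q_{2J}h+Ce^{-cJ}\|h\|_\infty.
	\]
\end{lemma}

\begin{proof}
	Fix $f$. Run the reversed chain from $f$ for time $J$, ending in $e$. Choose
	one of the boundedly many $e'$ with $\dist((e')^+,e^+)\le1$. Then run the
	reversed chain from $e'$ for time $J$, ending in $g$. The value $Q_JKQ_Jh(f)$
	is the expectation of $h(g)$, summed over the choices of $e'$.

	Outside an event of probability $Ce^{-cJ}$, each of the two runs makes between
	$aJ$ and $J/a$ jumps. In particular, $e^+$ lies in $T_f$ at distance at least
	$aJ$ from $f^+$. The locations visited by the second run form a
	non-backtracking path. Such a path makes some number of steps towards $f^+$,
	possibly none, and then only steps away from $f^+$. By
	Lemma~\ref{lem:spread}(ii), it makes fewer than $\lfloor aJ/2\rfloor$ steps
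	towards $f^+$, outside another event of probability $Ce^{-cJ}$.

	Off these two events, and for large $J$, the second run stays in $T_f$ and its
	final state points towards $f^+$. Thus $g\in\cA(f)$, and the reversed chain
	can go from $f$ to $g$ in $n\le2J/a+1$ jumps. Hence
	\[
		p^*_{2J}(f,g)\ge e^{-2DJ}\frac{(2J/D^2)^n}{n!}\ge e^{-CJ}.
	\]
	The kernel of $Q_JKQ_J$ is bounded by a constant. So these states $g$
	contribute at most $e^{CJ}Q_{2J}h(f)$, and the exceptional events contribute at
	most $Ce^{-cJ}\|h\|_\infty$.
\end{proof}

\begin{proposition}[Comparison with a constant]\label{prop:compare}
	There are $c_1,C_1>0$, depending only on $D$ and $L$, with the following
	property. Suppose that $J_0\le J\le s/2$, that $0<w\le M$, and that
	$sM+swe^{C_1J}\le c_1$. Then every function $u$ with $w\le u\le M$ satisfies
	\[
		Q_su-4\Lambda(u)\ge w\bigl[1-C_1(sw+JM+sMe^{-c_1J})\bigr]-Ce^{-cs}.
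	\]
\end{proposition}

\begin{proof}
	Write $u=w+h$ with $0\le h\le M$. Then
	\[
		(\Pi Q_ru)(KQ_ru)\le Cw^2+w\,KQ_rh+CM\,\Pi Q_rh.
	\]
	For $J\le r\le s-J$, apply Lemma~\ref{lem:merge} to the middle factor of
	\[
		Q_{s-r}KQ_r=Q_{s-r-J}\,(Q_JKQ_J)\,Q_{r-J}.
	\]
	For the other values of $r$, use $KQ_rh\le CM$. This gives
	\[
		\int_0^sQ_{s-r}KQ_rh\dd r\le se^{CJ}Q_sh+CM(J+se^{-cJ}).
	\]
	Together with \eqref{eq:PiQ}, we obtain
	\[
		4\Lambda(u)\le Cw(sw+JM+sMe^{-cJ})+C(swe^{CJ}+sM)\,Q_sh+CsM^2e^{-cs}.
	\]
	If $C_1$ is large and $c_1$ is small, the coefficient of $Q_sh$ is at most
	one. Since $Q_su=w+Q_sh$, the claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:counter}}
Fix $f\in S$. For large $t$ put $\vartheta(t):=4\log^2t$, and take a jointly
measurable version of
\[
	\pi_t:=\PP(f\in\eta_t\mid\cF_{t-\vartheta(t)}).
\]

\begin{proposition}[Conditional density]\label{prop:conditional}
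	There are $c,C,t_0>0$, depending only on $D$ and $L$, such that for every
	collision rule and all $t\ge t_0$,
	\[
		\EE\Bigl(\frac ct-\pi_t\Bigr)_++\EE\Bigl(\pi_t-\frac Ct\Bigr)_+\le t^{-2}.
	\]
\end{proposition}

\begin{proof}
	Write $t=(N+1)s$ with $N$ an integer and $\log^2t\le s\le2\log^2t$, and use
	this $s$ in \eqref{eq:UY}. We write $X\preceq X'$ if
	$\|(X-X')_+\|_*\le Ce^{-cs}$, with constants independent of $t$ and of the block
	index $k\le N$. Powers of $t$ and $s$ can be absorbed into such an error. The
	relation is preserved by $Q_s$ and, in the range of \eqref{eq:Lambda-lip}, by
	$\Lambda$. It will be chained only a bounded number of times. The two
	inductions on $k$ are done with explicit norms.

	\smallskip
	\emph{Step 1. The density is small.}
	By \eqref{eq:domination}, $U_k\le Q_s\rho_\xi$ with $\xi=\Phi_{0,ks}(S)$. At
	each state, the right-hand side has mean at most $C/(ks)$ by
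	Lemma~\ref{lem:upper}. It has variance at most $Cte^{-cs}$ by
	Lemmas~\ref{lem:pairs}(ii) and \ref{lem:spread}(iii). Hence, for some
	$C_2\ge1$,
	\begin{equation}\label{eq:U-upper}
		U_k\preceq M_k:=\frac{C_2}{ks},\qquad k\ge1.
	\end{equation}
	By \eqref{eq:Lambda-linear} applied to $\min\{U_{k-1},M_{k-1}\}$, we get
	$\Lambda(U_{k-1})\preceq(C/k)Q_sU_{k-1}$ for $k\ge2$. So for large $t$,
	\begin{equation}\label{eq:loss-small}
		\Lambda(U_{k-1})\preceq\tfrac14Q_sU_{k-1},\qquad k\ge s.
	\end{equation}

	\smallskip
	\emph{Step 2. Removing the delay.}
	Let $R_k:=(Q_sU_{k-1}-2U_k)_+\le D$. For $k\ge s$, \eqref{eq:block-a} and
	\eqref{eq:loss-small} give
	\[
		Q_sU_k=Q_sY_k+Q_s\Lambda(U_{k-1})
		\preceq U_{k+1}+\tfrac12Q_sU_k+\tfrac14Q_sR_k.
	\]
	Therefore $\|R_{k+1}\|_*\le\frac12\|R_k\|_*+Ce^{-cs}$. After $\lceil s\rceil$
	iterations we find $R_k\preceq0$ for all $k\ge k_0:=2\lceil s\rceil$. For these
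	$k$, \eqref{eq:loss-small} becomes $\Lambda(U_{k-1})\preceq\frac12U_k$, that is,
	\begin{equation}\label{eq:U-Y}
		U_k\preceq2Y_k.
	\end{equation}
	Put $u_k:=\min\{(Y_k)_+,M_k\}\in[0,D]$. By \eqref{eq:U-upper} and
	\eqref{eq:U-Y}, we have $u_k\preceq Y_k$ and $U_k\preceq2u_k$. Using
	\eqref{eq:block-a} once more,
	\begin{equation}\label{eq:recursion}
		Q_su_k-4\Lambda(u_k)\preceq Q_sY_k-\Lambda(U_k)
		\preceq U_{k+1}-\Lambda(U_k)=Y_{k+1},\qquad k\ge k_0.
	\end{equation}

	\smallskip
	\emph{Step 3. The barrier.}
	Let $J=\sqrt{\log t}$ and $\varepsilon=\min\{1,1/(4C_1)\}$. Define
	$w_{k_0}:=\varepsilon/t$ and $w_{k+1}:=(1-\beta_k)w_k$, where
	\[
		\beta_k:=C_1\Bigl(\frac{s\varepsilon}t+JM_k+sM_ke^{-c_1J}\Bigr).
	\]
	For large $t$,
	\[
		\sum_{k=k_0}^N\beta_k
		\le\frac14+C\Bigl(\frac Js+e^{-c_1J}\Bigr)\log t\le\frac12.
	\]
	Thus $\varepsilon/(2t)\le w_k\le\varepsilon/t\le M_k$ for $k_0\le k\le N$.
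	Moreover $sM_k\le C_2/s$ and $sw_ke^{C_1J}\le se^{C_1J}/t$ both tend to zero.
	So Proposition~\ref{prop:compare} applies with $w=w_k$ and $M=M_k$.

	Let $d_k:=(w_k-Y_k)_+$ and $\tilde u_k:=\max\{u_k,w_k\}$. Then
	$u_k\le\tilde u_k\le u_k+d_k$. Since $\Lambda$ is increasing,
	\[
		Q_su_k-4\Lambda(u_k)\ge Q_s\tilde u_k-4\Lambda(\tilde u_k)-Q_sd_k
		\ge w_{k+1}-Ce^{-cs}-Q_sd_k.
	\]
	With \eqref{eq:recursion}, this yields
	\begin{equation}\label{eq:d}
		\|d_{k+1}\|_*\le\|d_k\|_*+Ce^{-cs},\qquad k_0\le k<N.
	\end{equation}

	To start the induction, apply Proposition~\ref{prop:rough} of the Appendix at
	time $\tau=k_0s$. It gives $\exp(-\log^{23}s)\preceq U_{k_0}$. As
	$\log s\le3\log\log t$, the left-hand side exceeds $2/t$ for large $t$. By
	\eqref{eq:U-Y}, $d_{k_0}\preceq0$. Summing \eqref{eq:d} over at most $t$ blocks,
	we conclude that
	\begin{equation}\label{eq:final}
		\frac\varepsilon{2t}\preceq Y_N.
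	\end{equation}

	\smallskip
	\emph{Step 4. Conclusion.}
	Let $\mathcal G=\cF_{t-\vartheta(t)}\subset\cF_{(N-1)s}$. By
	\eqref{eq:block-b} and \eqref{eq:domination},
	\[
		\EE[Y_N(f)\mid\mathcal G]\le\frac{\pi_t}{m(f)}\le\EE[U_N(f)\mid\mathcal G].
	\]
	Now use \eqref{eq:final}, \eqref{eq:U-upper}, and the fact that
	$e^{-cs}=o(t^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	At most one particle occupies $x$, and at most $D$ states are located at $x$.
	So it suffices to prove both assertions for the indicator
	$I_t:=\one_{\{f\in\eta_t\}}$ of one state. The bounds \eqref{eq:density} follow
	from Proposition~\ref{prop:conditional}, since $\EE I_t=\EE\pi_t$. The same
	proposition shows that almost surely
	\begin{equation}\label{eq:pi-integral}
		c\log t-O(1)\le\int_{t_0}^t\pi_r\dd r\le C\log t+O(1).
	\end{equation}

	Put $X_r:=I_r-\pi_r$, and let $t_0\le r\le r'$. If $r'-r\ge\vartheta(r')$,
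	then $\EE X_rX_{r'}=0$. Otherwise $r'-r\le2\vartheta(r)$, provided $t_0$ is
	large. In that case \eqref{eq:domination} and Lemma~\ref{lem:upper} bound both
	$\EE[I_{r'}\mid\cF_r]$ and $\pi_{r'}$ by $C/(1+r'-r)$. Hence
	\[
		\EE X_rX_{r'}\le\EE I_rI_{r'}+\EE\pi_r\pi_{r'}\le\frac C{r(1+r'-r)}.
	\]
	Integrating, we obtain
	\[
		\EE\Bigl(\int_{t_0}^tX_r\dd r\Bigr)^2\le C\log t\,\log\log t.
	\]
	By the Borel--Cantelli lemma, $\int_{t_0}^{t}X_r\dd r=o(\log t)$ almost surely
	along the sequence $t=\exp(2^n)$. The occupation time is increasing in $t$, and
	$\log t$ only doubles between consecutive terms. Together with
	\eqref{eq:pi-integral}, this proves \eqref{eq:occupation}.

	Each particle visits $x$ at most once and stays for a finite time. So
	infinitely many particles visit $x$.
\end{proof}

The counterexamples rest on the fact that an outward particle blocks an
unbranched path.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
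	Let $P$ be a finite or infinite path of vertices of degree two, with
	$o\notin P$. Each vertex of $P$ has only one outward state, and an outward
	particle can lose only to another outward particle. So if a particle starts
	outward in $P$, its line carries an outward particle for as long as the line is
	in $P$. An inward particle that meets this line in $P$ is removed. In
	particular, consider the particle that starts at the $j$-th vertex of $P$,
	counted from the end nearest to $o$. It can leave $P$ through that end only if
	the particles at the first $j$ vertices all start inward. This has probability
	$2^{-j}$.

	(i) The expected number of visitors of $o$ is at most
	$1+2\sum_{j\ge1}2^{-j}=3$.

	(ii) Let $x$ be a vertex of the $3$-regular tree at distance $n$ from $o$. On
	average, at most one particle reaches $x$ from its half-line, and one more
	particle starts at $x$. The line of each of them continues to $o$ with
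	conditional probability at most $3^{-n}$. So the expected number of visitors is
	at most $2(1+\sum_{n\ge1}3\cdot2^{n-1}3^{-n})=8$.

	(iii) Let $x$ be a vertex of generation $n\ge1$ of the binary tree, and let $P$
	be the path of $\ell=\ell_n$ new vertices directly above it. Consider a particle
	that starts $j$ steps below $x$, where $0\le j\le\ell_{n+1}$. For it to cross
	$P$ alive, the $j$ particles mentioned above must start inward. In addition,
	one of the following must occur.
	\begin{enumerate}[label=(\alph*)]
		\item None of the top $\lfloor\ell/2\rfloor$ vertices of $P$ starts with an
		outward particle.
		\item There is such a particle, and the line of the topmost one leaves $P$
		by time $\ell/4$.
		\item The first $j+1$ jumps of our particle take longer than $\ell/4$.
	\end{enumerate}
	Indeed, otherwise it enters $P$ while the outward line is still there, and is
	removed. Condition on the initial states below $x$. The events (a) and (b) then
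	have probability at most $Ce^{-c\ell}$, with absolute constants. All jump rates
	are at least one, so the exponential Chebyshev inequality with parameter $1/3$
	bounds the probability of (c) by $(3/2)^{j+1}e^{-\ell/12}$. The particle thus
	crosses $P$ alive with probability at most $C(3/4)^je^{-c\ell_n}$.

	After that, its line reaches $o$ with probability $2^{-(n-1)}$. There are $2^n$
	choices of $x$, and at most two starting points for each $j$. Only finitely many
	particles have not been counted. Hence the expected number of visitors is finite
	as soon as $\sum_ne^{-c\ell_n}<\infty$, which holds for large $b$.
\end{proof}

\section{Appendix: A rough lower bound}\label{sec:appendix}
The induction in Proposition~\ref{prop:conditional} needs a crude initial
estimate. We obtain it from particles that take part in no collision at all,
and which therefore survive under every rule. Only Section~\ref{sec:pre} is
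used here.

\begin{proposition}\label{prop:rough}
	For all large $s$, all $\tau\in[s,s^3]$, and every collision rule,
	\[
		\bigl\|\bigl(\exp(-\log^{23}s)-Q_s\rho_\tau\bigr)_+\bigr\|_*\le Ce^{-cs}.
	\]
\end{proposition}

\begin{proof}
	Fix $f\in S$, and put $W(e):=p_s(e,f)/m(f)=p^*_s(f,e)/m(e)$. The \emph{data} of
	a vertex $x$ are the initial state at $x$ and the clocks of the transitions
	$e\to g$ with $e^+=x$. Different vertices have independent data. Two paths
	\emph{meet} if they are at the same vertex at the same time.

	\smallskip
	\emph{Step 1. Independent branches.}
	Let $\mathcal Z$ be the set of states that the reversed chain can reach from
	$f$ in exactly $\lfloor as/2\rfloor$ jumps. Let $\omega_z$ be the probability
	that it passes through $z\in\mathcal Z$. Then $\sum_z\omega_z=1$, and
	$\omega_z\le Ce^{-cs}$ by Lemma~\ref{lem:spread}(ii). The subtrees $T_z$,
	$z\in\mathcal Z$, are disjoint.

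	Call a particle that starts in $T_z$ \emph{safe} if during $[0,\tau]$ its line
	stays in $T_z$ and meets neither of the following:
	\begin{itemize}
		\item the line of another particle that starts in $T_z$;
		\item a line started, at any time, from the state $(z^+,z^-)$.
	\end{itemize}
	Particles from outside enter $T_z$ in the state $(z^+,z^-)$. So safe particles
	are alive at time $\tau$, and they occupy distinct states. Let $X_z$ be the sum
	of $W$ over the states at time $\tau$ of the safe particles of $T_z$. It depends
	only on the data of $T_z$, and $0\le X_z\le D\omega_z$. Therefore
	\[
		Q_s\rho_\tau(f)\ge\sum_zX_z,\qquad
		\Var\sum_zX_z\le D^2\sum_z\omega_z^2\le Ce^{-cs}.
	\]
	Put $\Delta:=\lceil\log^2s\rceil$. It remains to prove that
	\begin{equation}\label{eq:mean}
		\EE\sum_zX_z\ge e^{-C\Delta^{11}}.
	\end{equation}

	\smallskip
	\emph{Step 2. Reduction to one path.}
	Let $(\gamma_r)_{0\le r\le\tau+s}$ be the time reversal of the reversed chain
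	started from $f$, so that $\gamma_{\tau+s}=f$. Let $\psi(\gamma)$ be the
	conditional probability that a particle starting in $\gamma_0$ is safe, given
	that its line follows $\gamma$ during $[0,\tau]$. By time reversal,
	\[
		\EE\sum_zX_z=\EE_\gamma\Bigl[\frac{\psi(\gamma)}{m(\gamma_0)\deg\gamma_0^+}\Bigr]
		\ge D^{-2}\,\EE_\gamma\psi(\gamma).
	\]
	At each time, the conditioning concerns only the clocks of the current state of
	$\gamma$. No other line reads those clocks before it meets $\gamma$. Hence
	$\psi(\gamma)$ can be computed with unconditioned clocks, treating $\gamma$ as a
	fixed obstacle.

	Call $\gamma$ \emph{regular} if the following hold.
	\begin{itemize}
		\item It does not jump during $[0,\Delta^3]$.
		\item In $[\Delta^3,\tau+s]$, every interval of length $\Delta$ contains a
		jump, and every interval of length one contains at most $\Delta$ jumps.
		\item It makes at least $as$ jumps during $[\tau,\tau+s]$.
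	\end{itemize}
	By Poisson tail bounds, the last two conditions fail with probability at most
	$Cs^3e^{-c\Delta}\le1/2$. Given them, the first has probability at least
	$e^{-D\Delta^3}$. So \eqref{eq:mean} will follow once we show that
	$\psi(\gamma)\ge e^{-C\Delta^{11}}$ for regular $\gamma$.

	\smallskip
	\emph{Step 3. Events that clear the path.}
	Fix a regular $\gamma$. Let $x_0,x_1,\dots$ be the vertices it visits, and let
	$x_n$ be its location at time $\tau$. Put
	$\Sigma:=\{x_0,\dots,x_{n+\Delta+1}\}$. For large $s$ we have $|\Sigma|\le s^4$,
	and $\Sigma\subset T_z$ for some $z\in\mathcal Z$.

	Let $E_1$ be the event that both of the following hold during $[0,\tau]$.
	\begin{itemize}
		\item For each state located in $\Sigma$, every interval of length $\Delta$
		contains a ring of one of its outgoing clocks.
		\item After a ring of such a clock $e\to g$, the line started from $g$ never
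		makes $\Delta$ further jumps within $\Sigma$.
	\end{itemize}
	This event depends only on the clocks of $\Sigma$. The expected number of rings
	involved is at most $Cs^7$. A union bound and Lemma~\ref{lem:spread}(ii) give
	$\PP(E_1^c)\le Cs^7e^{-c\Delta}\le1/2$. On $E_1$, every line makes at most
	$\Delta$ jumps within $\Sigma$ and spends less than $\Delta^3$ time units there,
	up to time $\tau$.

	Let $E_2$ be the event that the particle at $x_i$ starts in the state
	$(x_{i-1},x_i)$ for each $1\le i\le\Delta$. Then $\PP(E_2)\ge D^{-\Delta}$.

	For $0\le i\le n+\Delta$, let $I_i$ be the set of $r\in[0,\tau]$ such that
	$\gamma$ is within distance $\Delta$ of $x_i$ at some time in
	$[r,r+\Delta^3]\cap[0,\tau]$. For each neighbour $y\notin\Sigma$ of $x_i$, let
	$H_y$ be the event that no line started at time zero in $T_{(y,x_i)}$ jumps from
	$y$ to $x_i$ during $I_i$. It depends only on the clocks of $T_{(y,x_i)}$. Thus
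	$E_1$, $E_2$ and all the events $H_y$ are independent.

	If all these events occur, the particle following $\gamma$ is safe. There are
	three kinds of lines to check.
	\begin{itemize}
		\item The line of another particle that starts in $\Sigma$ never visits
		$x_0$. It leaves $\Sigma$ before time $\Delta^3$, while $\gamma$ is still at
		$x_0$.
		\item A line that first appears in $\Sigma$ at $x_{n+\Delta+1}$ cannot reach
		$x_n$. This includes all lines started from $(z^+,z^-)$.
		\item Any other line that enters $\Sigma$ does so at some $x_i$ with
		$i\le n+\Delta$, at a time outside $I_i$. It stays within distance $\Delta$
		of $x_i$ and leaves $\Sigma$ within time $\Delta^3$. By the definition of
		$I_i$, it misses $\gamma$.
	\end{itemize}

	\smallskip
	\emph{Step 4. The probability of the events $H_y$.}
	By regularity, $I_i$ is an interval of length at most $C\Delta^3$. Let $r_i$ be
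	its left endpoint. The event $H_y$ occurs if no clock $e\to(y,x_i)$ rings during
	$I_i$. On the other hand, by Lemma~\ref{lem:upper}, the expected rate of the
	jumps in question at time $r$ is at most $C/(1+r)$. Hence
	\[
		\PP(H_y)\ge\max\Bigl\{e^{-C\Delta^3},\ 1-\frac{C\Delta^3}{1+r_i}\Bigr\},
		\qquad\text{so}\qquad
		-\log\PP(H_y)\le\frac{C\Delta^6}{1+r_i}.
	\]
	If $r_i\in[j,j+1)$, then $x_i$ is within distance $\Delta$ of a vertex visited
	by $\gamma$ during $[j,j+1+\Delta^3]$. By regularity, this happens for at most
	$C\Delta^4$ indices $i$. Consequently
	\[
		-\sum_y\log\PP(H_y)\le C\Delta^{10}\sum_{0\le j\le\tau}\frac1{1+j}
		\le C\Delta^{11}.
	\]
	This gives $\psi(\gamma)\ge e^{-C\Delta^{11}}$, and hence \eqref{eq:mean}.
	Finally, $C\Delta^{11}\le\log^{23}s$ for large $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJLRRS23}
S.~Ahn, M.~Junge, H.~Lyu, L.~Reeves, J.~Richey and D.~Sivakoff,
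\emph{Diffusion-limited annihilating-coalescing systems}, arXiv:2305.19333.

\bibitem{A83}
R.~Arratia, \emph{Site recurrence for annihilating random walks on $Z_d$},
Ann. Probab. \textbf{11} (1983), 706--713.

\bibitem{BFGJK16}
I.~Benjamini, E.~Foxall, O.~Gurel-Gurevich, M.~Junge and H.~Kesten,
\emph{Site recurrence for coalescing random walk},
Electron. Commun. Probab. \textbf{21} (2016), no.~47, 1--12.

\bibitem{BK00}
J.~van den Berg and H.~Kesten,
\emph{Asymptotic density in a coalescing random walk model},
Ann. Probab. \textbf{28} (2000), 303--352.

\bibitem{BG80}
M.~Bramson and D.~Griffeath,
\emph{Asymptotics for interacting particle systems on $Z^d$},
Z. Wahrsch. Verw. Gebiete \textbf{53} (1980), 183--196.

\bibitem{B81}
P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics},
Springer, New York, 1981.

\bibitem{CRS18}
M.~Cabezas, L.~T.~Rolla and V.~Sidoravicius,
\emph{Recurrence and density decay for diffusion-limited annihilating systems},
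Probab. Theory Related Fields \textbf{170} (2018), 587--615.

\bibitem{FHJ18}
E.~Foxall, T.~Hutchcroft and M.~Junge,
\emph{Coalescing random walk on unimodular graphs},
Electron. Commun. Probab. \textbf{23} (2018); arXiv:1701.02653.

\bibitem{G78}
D.~Griffeath, \emph{Annihilating and coalescing random walks on $\mathbb Z_d$},
Z. Wahrsch. Verw. Gebiete \textbf{46} (1978), 55--65.

\bibitem{HK24}
J.~Haslegrave and P.~Keevash,
\emph{Dissipative particle systems on expanders}, arXiv:2404.04149.

\bibitem{HLYZ22}
J.~Hermon, S.~Li, D.~Yao and L.~Zhang,
\emph{Mean field behavior during the Big Bang regime for coalescing random walks},
Ann. Probab. \textbf{50} (2022), 1813--1884.

\bibitem{LP18}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process},
Cambridge University Press, 2018.

\bibitem{W00}
W.~Woess, \emph{Random Walks on Infinite Graphs and Groups},
Cambridge University Press, 2000.

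\end{thebibliography}

\end{document}
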